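# Fluctuation-learning relationship for the time to complete learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time that a neural network needs to learn a task depends on its dynamics before learning. Kurikawa and Kaneko related the initial learning speed to the covariance of spontaneous activity, for symmetric connectivity and a small synaptic change. Their link to the total learning time was numerical. Here we derive the learning time under weak input for the nonlinear network, with an order-one synaptic change and no symmetry of the connectivity. A first integral of the coupled neural and synaptic equations gives the slow stage of learning in closed form. When this stage is stable, we prove that it ends at an explicit time of order $\gamma^{-1}$, where $\gamma$ is the input strength, plus an explicit delay of order $\gamma^{-1/3}$, with error $O(\log(1/\gamma))$. For three classes of networks, we prove that this is also the time to reach a prescribed overlap with the target. The inverse learning time is not in general proportional to the initial speed: it involves the first power of the variance along the input, rather than its square. For random maps it equals, up to a known factor, the time-integrated autocorrelation of spontaneous activity. We also exhibit two maps for which the one that starts more slowly is learned sooner.

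## I. Introduction

Experiments on motor adaptation and brain-computer interfaces indicate that variability before training predicts how readily a task is learned [1,2]. Kurikawa and Kaneko [3] explained this by a fluctuation-learning relationship. In a rate network with symmetric connectivity, the initial learning speed $s$ is proportional to the spontaneous variance along the target and to the squared response to the input. (A journal version appeared as [4]; our comparisons refer to [3].)

Their simulations suggested more: the time to complete learning, $T_L$, appeared to obey $T_L^{-1}\propto s$, even for asymmetric connectivity. An expansion around the initial state cannot explain this, and they left the explanation open. Is $T_L$ determined by the fluctuations before learning, and if so, by which formula?

Other theories address related questions. For gradient descent in linear recurrent networks, Schuessler et al. [5] estimated the convergence time from an expansion in training time, and later studies derived reduced learning equations [6,7]. Maoutsa [8] analyzed plateau escape under sparse reward, also in linear networks. Vaidya [9] obtained mean-field equations for readout learning in a chaotic network and solved them numerically. Bifurcations are known to be involved in abrupt learning [10,11]. To our knowledge, none of these works gives the learning time of a nonlinear network in closed form with a controlled error.

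In this study, we obtain such a formula for the model of [3] and express it through spontaneous fluctuations. We then apply it to random networks and to networks with pre-embedded maps. All results are analytical.

## II. The relationship between fluctuations and learning time

### A. Learning beyond a small change in connectivity

#### 1. Model

For $N$-dimensional vectors, write $(x,y)=x^Ty/N$, $\|x\|^2=(x,x)$ and $x\otimes y=xy^T/N$. Matrix norms are operator norms. A network learns to produce a target $\xi\in\{\pm1\}^N$ under an input $\eta\in\{\pm1\}^N$, $\eta\ne-\xi$, according to

$$
\dot x=\phi(Jx+\gamma\eta)-x+\zeta,\qquad \dot J=\tau_J^{-1}f(x)\otimes x. \tag{1}
$$

The activation $\phi$ acts componentwise and is bounded and twice continuously differentiable, with $\phi(0)=0$ and $\phi'(0)=\beta>0$. The function $f$ is continuously differentiable, with $f(0)=\xi$. The *standard model* has $\phi(y)=\tanh\beta y$ and $f(x)=\xi-\lambda x$. Here $\lambda=1$ is the perceptron-like rule [12] and $\lambda=0$ is the Hebb-like rule.

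The white noise $\zeta$ has intensity $2D$. As in [3], it generates the spontaneous fluctuations and is omitted from the learning dynamics.

The initial connectivity $J_0$ need not be symmetric. We require that all eigenvalues of $A=1-\beta J_0$ have positive real part, and define

$$
R=A^{-1},\quad u=R\eta,\quad v=R\xi,\quad U=\|u\|,\quad V=\|v\|,\quad c=\frac{(u,v)}{UV}>-1 .
$$

Learning starts at the fixed point $x_r=\beta\gamma u+O(\gamma^2)$. Let $T_L(\theta)$ be the first time at which the overlap $(\xi,x)$ reaches $\theta$. Ref. [3] uses $\theta=0.75$.

#### 2. A first integral

Set $\kappa=\beta/\tau_J$, $\epsilon=\beta^2\gamma/\tau_J$, and

$$
X=\kappa x,\qquad w=\int_0^tX\,dt',\qquad M=\int_0^t(\xi-f(x))\otimes X\,dt' .
$$

Then $\beta J=\beta J_0+\xi\otimes w-M$, and Eq. (1) becomes

$$
\dot X=-AX+(w,X)\xi+\epsilon\eta+e, \tag{2}
$$

where $e=-MX+\kappa[\phi(y)-\beta y]$ and $y=Jx+\gamma\eta$.

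The feedback $(w,X)$ is the time derivative of $\|w\|^2/2$. Equation (2) can therefore be integrated once, however much the connectivity changes:

$$
X=F(w,\epsilon t)+E,\qquad F(w,p)=-Aw+p\eta+\tfrac12\|w\|^2\xi, \tag{3}
$$

with $E=X(0)+\int_0^te\,dt'$.

While $X$ and $E$ are small, $w$ should stay near a zero of $F$. These zeros have the form $pu+qv$ with $2q=\|pu+qv\|^2$. The branch that starts at the origin is

$$
\bar w(p)=pu+q(p)v,\qquad q=\frac{1-pUVc-\sqrt\Delta}{V^2}, \tag{4}
$$

$$
\Delta=[1-pUV(1+c)]\,[1+pUV(1-c)] .
$$

It ends in a fold at

$$
p_*=\frac1{UV(1+c)},\qquad w_*=\bar w(p_*)=\frac{u/U+v/V}{V(1+c)} .
$$

Along the branch, $1-(\bar w,v)=\sqrt\Delta$. Differentiating $2q=\|\bar w\|^2$ gives $q'=(\bar w,u)/\sqrt\Delta$ and $q''=\|\bar w'\|^2/\sqrt\Delta$. Since $(\sqrt\Delta)'=-(\bar w',v)$, the product $\Delta\|\bar w'\|^2$ is constant and equals $U^2$.

#### 3. Learning time

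Let $L(p)=A-\xi\otimes\bar w(p)$ and $L_*=L(p_*)$, so that $L_*v=0$. We need the following condition.

**(S)** For $0\le p\le p_*$, all eigenvalues of $L(p)$ have positive real part, apart from an algebraically simple zero eigenvalue at $p=p_*$.

This makes precise the assumption in [3] that the state follows a stable fixed point. We verify it for every model considered below. Define

$$
T_0=\frac{p_*}{\epsilon},\qquad \tau_*=(w_*,Rv),\qquad t_A=[2(1+c)\tau_*^2T_0]^{1/3},
$$

and let $-\Omega=-2.338\ldots$ be the first zero of the Airy function $\mathrm{Ai}$.

**Theorem 1.** *Assume (S), and let $\gamma\to0$ with all other parameters fixed.*

*(i) For $t/T_0$ in any compact subset of $[0,1)$, $x(t)=\beta\gamma[u+q'(\epsilon t)v]+O(\gamma^2)$. In particular,*

$$
\frac{\|x(t)\|}{\|x_r\|}=\Big[\Big(1-\frac t{T_0}\Big)\Big(1+\frac{1-c}{1+c}\,\frac t{T_0}\Big)\Big]^{-1/2}+O(\gamma).
$$

*(ii) There is $\theta_0>0$, independent of $\gamma$, such that for each $\theta\in(0,\theta_0]$ the amplitude $\|x\|$ first reaches $\theta$ at time*

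$$
T_0+\Omega\,t_A+O(\log(1/\gamma)). \tag{FLT1}
$$

*If $(\xi,v)>0$, as for every symmetric $J_0$, the same holds for $T_L(\theta)$. For every fixed $\theta>0$, (FLT1) is a lower bound on $T_L(\theta)$.*

The proof is in Appendix 2. An Airy delay is classical for slow passage through a fold [13,14]. Here the fold is exposed by the first integral, and the main task is to control the accumulated error $E$.

To reach a high overlap, the network must also pass through the saturated regime. Put $W_*=\beta J_0+\xi\otimes w_*$. We call a map *sign-compatible* if $\xi_iv_i>0$ for all $i$ and there is a subspace $\mathcal V\ni\xi$ with two properties:

- $\mathcal V$ is invariant under $J_0$ and under componentwise $\tanh$.
- $W_*$ maps $\mathcal V_+=\{x\in\mathcal V:\xi_ix_i\ge0\ \text{for all }i\}$ into itself.

**Theorem 2.** *In the standard model, with either rule, $T_L(\theta)$ is given by (FLT1) for $\theta\in(0,1)$ in each of the following cases.*

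*(a) Arbitrary connectivity: (S) holds and $\tau_J\le\tau_0$, where $\tau_0>0$ depends only on $J_0,\beta,\xi,\eta$.*

*(b) Weak recurrence: $\tau_J\ge\beta$, $(\xi,\eta)\ge-1/2$ and $\|\beta J_0\|\le\rho_0(\theta)$, where $\rho_0>0$ depends only on $\theta$, and not on $N$.*

*(c) Sign-compatible maps: (S) holds, with any $\tau_J$ and any strength of recurrence.*

The proof is in Appendix 3.

### B. The learning time in terms of spontaneous fluctuations

#### 1. General form

For weak noise, the spontaneous activity obeys $\dot x=-Ax+\zeta$. Define

$$
C=\langle xx^T\rangle,\qquad \Gamma=\int_0^\infty\langle x(t)x(0)^T\rangle\,dt .
$$

The standard identities $AC+CA^T=2D$ and $\langle x(t)x(0)^T\rangle=e^{-At}C$ for $t\ge0$ [15] give

$$
R=\Gamma C^{-1},\qquad \Gamma+\Gamma^T=2D\,RR^T . \tag{5}
$$

Hence

$$
\frac1{T_0}=\frac{\beta^2\gamma}{\tau_J}\Big[\|\Gamma C^{-1}\eta\|\,\|\Gamma C^{-1}\xi\|+(\Gamma C^{-1}\eta,\Gamma C^{-1}\xi)\Big]. \tag{FLT2}
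$$

The delay $t_A$ also depends on $J_0$ only through $R$. Both terms of (FLT1) are thus determined by activity recorded before learning.

For symmetric $J_0$, we have $R=C/D$. If $\xi$ and $\eta$ are also eigenvectors, then with $\mathrm{Var}_\xi=(\xi,C\xi)$,

$$
\frac1{T_0}=\frac{\beta^2\gamma}{\tau_JD^2}\,\mathrm{Var}_\eta\,\mathrm{Var}_\xi\,[1+(\xi,\eta)]. \tag{FLT3}
$$

#### 2. Comparison with the initial speed

The initial slope of the leading term in Theorem 1(i) has norm $s=\beta^3\gamma^2U^2V/\tau_J$. For eigenvector maps, this is the formula $s\propto\gamma^2\mathrm{Var}_\eta^2\mathrm{Var}_\xi$ of [3]. In general,

$$
\frac1{T_0}=(1+c)\,\frac{s}{\beta\gamma U}\simeq(1+c)\,\frac{s}{\|x_r\|}. \tag{6}
$$

The learning time is therefore set by the time needed to cover the length of the initial response at the initial speed. The proportionality $T_L^{-1}\propto s$ holds at leading order when only the target changes and $c$ stays fixed. It fails when the size of the response changes.

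#### 3. Random maps

Let $\xi$ and $\eta$ be independent and uniformly distributed, and let $\|R\|$ stay bounded as $N\to\infty$. Both $U^2$ and $V^2$ have mean $\operatorname{tr}(RR^T)/N$ and variance at most $2\|R\|^4/N$. The second moment of $(u,v)$ is at most $\|R\|^4/N$. By Eq. (5),

$$
\frac1{T_0}=\frac{\beta^2\gamma}{\tau_J}\left[\frac1{DN}\sum_{i=1}^N\int_0^\infty\langle x_i(t)x_i(0)\rangle\,dt+O(N^{-1/2})\right] \tag{FLT4}
$$

in probability. This Green–Kubo form requires only single-neuron autocorrelations. The factor $\operatorname{tr}(RR^T)/N$ also appears in the first-order estimate for gradient descent in [5].

Now write $AC=D+Q$ with $Q$ antisymmetric [16]. Then $RR^T=C(D^2+Q^TQ)^{-1}C$, so

$$
\operatorname{tr}(RR^T)\le \operatorname{tr}(C^2)/D^2,
$$

with equality exactly when $Q=0$, that is, when $J_0$ is symmetric. Among networks with a given covariance, the symmetric one thus maximizes the leading term of (FLT4).

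## III. Application to specific connectivity matrices

We now use the standard model. Large-$N$ statements concern $T_0$, with the limit $\gamma\to0$ taken first.

### A. Random networks and eigenvector maps

#### 1. Random maps

Let $J_0$ be symmetric and Gaussian with entries of variance $1/(2N)$, and let $\beta<1/\sqrt2$. The spectrum converges to the semicircle on $[-\sqrt2,\sqrt2]$, without outliers [17]. By Appendix 1, (S) holds for random maps with probability tending to one.

The normalized trace of $(z-\beta J_0)^{-1}$ converges to $(z-\sqrt{z^2-2\beta^2})/\beta^2$. Differentiating at $z=1$ gives

$$
\frac1{T_0}\longrightarrow\frac{\gamma}{\tau_J}\left(\frac1{\sqrt{1-2\beta^2}}-1\right). \tag{7}
$$

This rate diverges at the edge of stability, although the mean variance $D\operatorname{tr}R/N$ remains finite there. Theorem 1 applies for every $\beta<1/\sqrt2$ and every $\tau_J$. Theorem 2 gives completion for $\tau_J\le\tau_0$, and also for $\tau_J\ge\beta$ when $\sqrt2\beta<\rho_0(\theta)$.

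#### 2. Eigenvector maps

Suppose that the binary target is an eigenvector of a stable $J_0$, symmetric or not. Then (S) holds for every input (Appendix 1). Moreover, $v$ is a positive multiple of $\xi$, and $W_*\xi=\xi$. The map is sign-compatible with $\mathcal V=\mathbb R\xi$. Thus (FLT1) holds for every $\theta<1$, every $\tau_J$ and every gain below the instability.

### B. Networks with pre-embedded maps

#### 1. Model setting

The second model of [3], introduced in [18], has

$$
J_0=\sum_\mu(\xi^\mu-\eta^\mu)\otimes(\xi^\mu+\eta^\mu).
$$

We take all embedded patterns to be mutually orthogonal. Then $J_0^2=0$ and $R=1+\beta J_0$. Consider the remapping task $\xi=\xi^\mu$, $\eta=\eta^\nu$, with $\mu\ne\nu$. We find

$$
v=(1+\beta)\xi^\mu-\beta\eta^\mu,\qquad u=(1-\beta)\eta^\nu+\beta\xi^\nu,\qquad c=0 .
$$

Condition (S) holds for all $\beta$ by Appendix 1.

Take $\mathcal V$ to be spanned by $e_\pm=(\xi^\mu\pm\eta^\mu)/2$. These vectors have disjoint supports, on which they agree with $\xi$, so $\mathcal V$ is invariant under $\tanh$. We have $J_0e_+=2e_-$, $J_0e_-=0$ and $v=e_++(1+2\beta)e_-$. Since $u\perp\mathcal V$, also $(w_*,x)=(v,x)/V^2\ge0$ on $\mathcal V_+$. The map is therefore sign-compatible.

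#### 2. Time to complete learning

For all $\beta$, $\tau_J$ and $\theta<1$, (FLT1) holds with

$$
T_0=\frac{\tau_J}{\beta^2\gamma\sqrt{1+4\beta^4}}. \tag{8}
$$

Compare this with a new map whose two patterns are orthogonal to each other and to all embedded patterns. It is an eigenvector map with $U=V=1$.

At $\beta=1/2$, the initial speed of remapping is $\sqrt{5/8}\approx0.79$ times that of the new map. Yet its completion time is only $2/\sqrt5\approx0.89$ times as long, as $\gamma\to0$. The initial speed ranks these two tasks in the wrong order.

## IV. Discussion

We have extended the fluctuation-learning relationship from the initial speed to the learning time. Activity before learning remains predictive because, under weak input, the network stays almost linear for all but a vanishing fraction of that time. The connectivity nevertheless changes by order one, and Eq. (3) accounts for this change. This answers the question raised in [3] for weak input and corrects the proportionality proposed there.

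The results suggest two experimental tests. First, halving a weak input should double the learning time while reducing the initial speed by a factor of four. Second, asymmetric circuits require lagged correlations. Appendix 1 gives networks with identical equal-time covariance and arbitrarily different $T_0$.

Several limits remain. The error constants depend on the network, so the theorems do not certify accuracy at a particular input strength. We do not treat noise during learning or networks that violate (S). Outside the cases of Theorem 2, we have proved (FLT1) as an equality only for small thresholds, and as a lower bound for the others. In particular, equality at $\theta=0.75$ remains open for Gaussian networks with both strong recurrence and slow plasticity.

## Appendix 1: verification of condition (S)

The determinant formula for a rank-one perturbation, together with $\xi=Av$, gives

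$$
\det(z+L(p))=\det(z+A)\left[\sqrt\Delta+z\,(\bar w,(z+A)^{-1}v)\right]. \tag{9}
$$

Differentiating at $z=0$, with $p=p_*$, shows that (S) implies $\tau_*>0$.

Choose $k>0$ and set $H(z)=(k-A)(z+A)^{-1}$. The bracket in Eq. (9), multiplied by $z+k$, equals

$$
k\sqrt\Delta+z[1+(\bar w,H(z)v)] .
$$

Suppose $\operatorname{Re}[1+(\bar w,Hv)]>0$ whenever $\operatorname{Re}z\ge0$. Then this expression has no zero in that half-plane, except for a simple zero at $z=0$ when $\Delta=0$.

By Eq. (4), $0\le qV^2\le pUV\le1/(1+c)$. Hence (S) follows if

$$
\frac{[\operatorname{Re}(u,Hv)]_-}{UV}+\frac{[\operatorname{Re}(v,Hv)]_-}{V^2}<1+c\qquad(\operatorname{Re}z\ge0), \tag{10}
$$

where $[\cdot]_-$ is the negative part. This covers four cases.

- **Eigenvector target.** Choose $k$ with $A\xi=k\xi$. Then $Hv=0$.
- **Weak recurrence.** With $k=1$ and $\rho=\|\beta J_0\|<1$, we have $\|H\|\le\rho/(1-\rho)$. It suffices that this is less than $(1+c)/2$.
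- **Remapping.** With $k=1$, $H=\beta J_0/(z+1)$. Moreover, $(u,J_0v)=0$ and $(v,J_0v)=1+2\beta>0$.
- **Symmetric network, random input.** Let the spectrum of $A$ lie in a fixed interval $[k_0,k]$, with $k_0>0$. Then $\operatorname{Re}(v,Hv)\ge0$ and $U,V\ge1/k$. Write $(u,Hv)=\int_0^\infty e^{-zt}(\eta,R(k-A)e^{-At}v)\,dt$. Since $\mathbb E|(\eta,y)|\le\|y\|/\sqrt N$ for fixed $y$, we get $\mathbb E\sup_z|(u,Hv)|\le k/(k_0^3\sqrt N)$. Likewise $c\to0$ in probability, so Eq. (10) holds with probability tending to one.

Finally, let $\beta J_0$ be antisymmetric with $(\beta J_0)^2=-\omega^2$, and let $\eta$ be orthogonal to $\xi$ and $J_0\xi$. The bracket in Eq. (9) has numerator $z^2+(1+\sqrt\Delta)z+\sqrt\Delta(1+\omega^2)$, so (S) holds. Here $C=D$ for every $\omega$, whereas $T_0=(1+\omega^2)/\epsilon$.

## Appendix 2: proof of Theorem 1

Write $\mathcal L=\log(1/\epsilon)$ and $I=\int_0^t\|X\|^2dt'$. The letter $K$ denotes constants independent of $\epsilon$ and of the small radii $r,r_1$ chosen below. Constants in $O(\cdot)$ may depend on these choices.

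As long as $t\le2T_0$, $\|w\|\le1+\max_p\|\bar w(p)\|$ and $\|X\|,I\le1$, we have

$$
\|M\|\le KI,\qquad \|e\|\le K(I\|X\|+\|X\|^2+\epsilon^2),\qquad \|E\|\le K(I+\epsilon). \tag{11}
$$

The last bound uses $\int MX\,dt=Mw-\int\dot Mw\,dt$ and $\|\dot M\|\le K\|X\|^2$.

### Step 1: before the fold

Fix $p_1<p_*$ and put $t_1=p_1/\epsilon$. Let $\tilde w=w-\bar w(\epsilon t)$ and $\tilde X=X-\epsilon\bar w'(\epsilon t)$. Since $L\bar w'=\eta$,

$$
\dot{\tilde X}=-L(\epsilon t)\tilde X+(\tilde w,X)\xi+e-\epsilon^2\bar w'',\qquad \tilde X(0)=O(\epsilon^2).
$$

While $t\le t_1$, $\|\tilde X\|\le\epsilon$ and $\|\tilde w\|\le\epsilon^{1/2}$, the quantities $X,I,E$ are $O(\epsilon)$. Equation (3) reads $X=-L\tilde w+\|\tilde w\|^2\xi/2+E$, so $\tilde w=O(\epsilon)$. The forcing of $\tilde X$ is then $O(\epsilon^2)$.

By (S), the equation $L^TB+BL=1$ has a smooth positive definite solution $B(p)$ on $[0,p_1]$. It satisfies

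$$
\frac d{dt}(\tilde X,B\tilde X)\le-(1-O(\epsilon))\|\tilde X\|^2+O(\epsilon^2)\|\tilde X\| .
$$

Thus $\tilde X=O(\epsilon^2)$, and neither provisional bound is reached. This proves part (i) and gives $I(t_1)=O(\epsilon)$.

### Step 2: reduction near the fold

The vector $\ell=R^Tw_*/\tau_*$ satisfies

$$
L_*^T\ell=0,\qquad (\ell,v)=1,\qquad(\ell,\xi)=1/\tau_*,\qquad(\ell,\eta)=b/\tau_*,
$$

where $b=U/V$. Define

$$
\Pi=1-v\otimes\ell,\quad d=w-w_*,\quad a=(\ell,d),\quad\alpha=\dot a=(\ell,X),\quad P=\epsilon(t-T_0).
$$

Equations (2) and (3) become

$$
\dot X=-L_*X+(d,X)\xi+\epsilon\eta+e, \tag{12}
$$

$$
X=-L_*d+P\eta+\tfrac12\|d\|^2\xi+E. \tag{13}
$$

We work in the region $\|d\|,\|X\|,I,|P|<r$, with $r$ small.

On the range of $\Pi$, (S) supplies a Lyapunov norm $|\cdot|_*$ in which $e^{-L_*t}$ contracts at a rate $\nu_0>0$. Scale it so that $\|\cdot\|\le\chi|\cdot|_*$, where $0<\chi\le V/2$. If $(\xi,v)>0$, also take $\chi\le(\xi,v)/2$.

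Let $Z_0$ in this range solve $L_*Z_0=\Pi\eta$, and set $Z=\Pi X-\epsilon Z_0$. Then $\dot Z=-L_*Z+\Pi[(d,X)\xi+e]$. On the boundary $|Z|_*=\alpha$, we have $\|X\|\le K(\alpha+\epsilon)$ and

$$
\frac d{dt}(\alpha-|Z|_*)\ge\frac{\epsilon b}{\tau_*}+\nu_0\alpha-Kr(\alpha+\epsilon)>0,
$$

with one-sided derivatives at $Z=0$. Hence the cone $|Z|_*<\alpha$ is invariant within the region.

Since $q'(p_1)\to\infty$ as $p_1\to p_*$, Step 1 places the state in this cone at $t_1$ if $p_1$ is close enough to $p_*$. Consequently,

$$
\alpha>0,\qquad \|X-\alpha v\|\le\chi\alpha+K\epsilon . \tag{14}
$$

Projecting Eq. (13) onto $\ell$ gives $\tau_*\alpha=bP+\|d\|^2/2+\tau_*(\ell,E)$. Since $L_*$ is invertible on the range of $\Pi$, Eqs. (11), (13) and (14) imply

$$
\|\Pi d\|+\|X\|\le K(|P|+\|d\|^2+I+\epsilon).
$$

Use $d=av+\Pi d$ and absorb the term $\|\Pi d\|^2$. This yields

$$
\|\Pi d\|+\|X\|\le K\Sigma,\qquad \Sigma=|P|+a^2+I+\epsilon, \tag{15}
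$$

and therefore

$$
\left|\tau_*\alpha-bP-\tfrac12V^2a^2\right|\le K(|P|^{3/2}+|a|^3+I+\epsilon). \tag{16}
$$

For small $r$, Eq. (16) also gives

$$
\Sigma\le K(\alpha+a^2+I+\epsilon),\qquad \alpha\le K(P_++a^2+I+\epsilon), \tag{17}
$$

where $P_+=\max(P,0)$.

Now fix $r$ and choose $r_1\ll r$. Choose $p_1$ so close to $p_*$ that $p_*-p_1<r_1^2$ and, for small $\epsilon$, the state at $t_1$ lies in the region and the cone, with $-r_1<a(t_1)<0$. Let $t_e$ be the first later time at which $a=r_1$, or $t=T_0+3t_A$, or the region is left. On $[t_1,t_e]$, we have $|a|\le r_1$ and $|P|\le r_1^2$.

### Step 3: the accumulated error

Let $t_2$ be the first time at which $a=-\epsilon^{1/3}$, or $t_e$ if that is earlier. For $a<0$, Eqs. (12), (14) and (15) give

$$
\tau_*\dot\alpha\le K_1\epsilon-\left(\tfrac12V^2|a|-K\Sigma\right)\alpha
$$

for a constant $K_1$. Choose $K_2>4K_1/V^2$, independent of $\epsilon$, such that $\alpha|a|<K_2\epsilon$ at $t_1$.

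As long as $\alpha|a|\le K_2\epsilon$ and $t\le t_2$, we have $\alpha=O(\epsilon^{2/3})$ and

$$
I\le O(\epsilon)+K\int\alpha\,da=O(\epsilon\mathcal L).
$$

By Eq. (17), $K\Sigma\le V^2|a|/4$ when $r_1$ and then $\epsilon$ are small. At $\alpha|a|=K_2\epsilon$, both $\alpha$ and $|a|$ would then be decreasing. The bound therefore persists up to $t_2$.

After $t_2$, we use $P_+\le K\epsilon^{2/3}$, Eq. (17), and $dI\le K\alpha\,da+K\epsilon^2dt$. Gronwall's inequality in the increasing variable $a$, together with $\epsilon^{2/3}|a|\le\epsilon+|a|^3$, gives

$$
I\le K|a|^3+O(\epsilon\mathcal L)\qquad(t_1\le t\le t_e). \tag{18}
$$

Equations (15) and (18) bound $\|d\|,\|X\|,I$ by $Kr_1<r$. Thus the region is not left.

### Step 4: passage through the fold

Put $\sigma=(t-T_0)/t_A$ and $Y=V^2t_Aa/(2\tau_*)$. Since $t_A^3=2\tau_*^2/(\epsilon UV)$, Eqs. (16) and (18) become

$$
\frac{dY}{d\sigma}=\sigma+Y^2+\varrho>0,\qquad |\varrho|\le K\epsilon^{1/3}(|\sigma|^{3/2}+|Y|^3)+O(\epsilon^{1/3}\mathcal L). \tag{19}
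$$

For small $r_1$, this implies $|\varrho|\le(|\sigma|+Y^2)/20+o(1)$.

When $\varrho=0$, one solution is $Y_0=-\psi'/\psi$, with $\psi(\sigma)=\mathrm{Ai}(-\sigma)$. It satisfies $Y_0'=\psi^{-2}\int_{-\infty}^\sigma\psi^2>0$. By standard properties of $\mathrm{Ai}$ [19], it maps $(-\infty,\Omega)$ onto $\mathbb R$, vanishes at $\sigma=1.018\ldots$, and has $Y_0'\to0$ as $\sigma\to-\infty$.

Let $\hat\sigma(Y)$ be its inverse, and put $G=1/\hat\sigma'=\hat\sigma+Y^2>0$. For $Y\le0$, $G$ is bounded by a constant $G_0$. For $Y>0$, we have $G\ge1+Y^2$, so $0<\Omega-\hat\sigma(Y)\le1/Y$. The time shift $\delta=\sigma-\hat\sigma(Y)$ obeys

$$
\frac{d\delta}{d\sigma}=-\frac{\delta+\varrho}{G}. \tag{20}
$$

*The part $Y\le0$.* Before $t_2$, Step 3 gives $dY/d\sigma=O(1)$. After $t_2$, $Y=O(1)$. In either case $Y^2=O(1+|\sigma|)$, so $\varrho=O(\epsilon^{1/3}(\mathcal L+|\sigma|^{3/2}))$.

Let $\sigma_0$ be the first time at which $Y=0$ or $\sigma=3$. Positivity in Eq. (19) gives $\sigma_0\ge-1$. Solve Eq. (20) by variation of constants. The initial value is $O(\epsilon^{-2/3})$, and it decays at rate at least $1/G_0$ over an interval of length of order $\epsilon^{-2/3}$. The forcing at times before $\sigma_0-j$ has total weight at most $e^{-j/G_0}$. Summing over $j$ gives $\delta(\sigma_0)=O(\epsilon^{1/3}\mathcal L)$. Since $\hat\sigma<\Omega<3$, it follows that $Y(\sigma_0)=0$ and $\sigma_0>1$.

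*The part $Y\ge0$.* Now $dY/d\sigma\ge(1+Y^2)/2$, and Eq. (20) gives

$$
\frac{d|\delta|}{dY}\le O(\epsilon^{1/3})\,\frac{\mathcal L+Y^3}{(1+Y^2)^2}.
$$

Integrating up to $Y=O(\epsilon^{-1/3})$ yields $\delta=O(\epsilon^{1/3}\mathcal L)$. Thus $\sigma=3$ is not reached, and $a(t_e)=r_1$.

It follows that every fixed level $a_1\in(0,r_1]$ is reached at time $T_0+\Omega t_A+O(\mathcal L)$. Before that time, $\|X\|\le Ka_1^2+o(1)$. Choosing $a_1$ small proves the lower bound for any fixed threshold.

At $t_e$, Eq. (16) gives $\alpha\ge V^2r_1^2/(4\tau_*)$. By Eq. (14), $\|x(t_e)\|$ is bounded below independently of $\epsilon$. So is $(\xi,x(t_e))$ when $(\xi,v)>0$. This proves part (ii). ∎

## Appendix 3: proof of Theorem 2

The change $x_i\to\xi_ix_i$, $\eta_i\to\xi_i\eta_i$, $J_{ij}\to\xi_iJ_{ij}\xi_j$ lets us assume $\xi=(1,\ldots,1)^T$. Write $W=\beta J$. Vector inequalities are componentwise.

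### Limiting orbits

Shift $t_e$ to time zero. Every sequence $\gamma\to0$ has a subsequence along which the solutions converge on bounded time intervals to a solution with $\gamma=0$. We call such a limit an *escape orbit*.

If every escape orbit exceeds overlap $\theta$ at some time, compactness gives $T_L(\theta)\le t_e+O(1)$. Together with Theorem 1, this proves (FLT1).

On an escape orbit, Eqs. (16) and (18) give $V^2a^2/4\le\tau_*\dot a\le V^2a^2$ for $t\le0$, with $a(0)=r_1$. Thus $a>0$, $a=O(|t|^{-1})$, $x=O(|t|^{-2})$ and $W\to W_*$ as $t\to-\infty$.

The ratio $\varpi=|Z|_*/\alpha\le1$ obeys $\dot\varpi\le-\nu_0\varpi+o(1)$ in this limit. Hence $x/\|x\|\to v/V$ as $t\to-\infty$. Finally,

$$
W(t)=W_*+\kappa\int_{-\infty}^t(\xi-\lambda x)\otimes x\,dt',\qquad x(t)=\int_{-\infty}^te^{t'-t}\tanh(Wx)\,dt'. \tag{21}
$$

In particular, $|x_i|<1$.

### A positivity lemma

**Lemma.** *Suppose that an escape orbit lies in a subspace $\mathcal V$ for $t\ge t_0$, and that $x(t_0)>0$. Suppose that $W(t_0)$ maps nonnegative vectors of $\mathcal V$ to nonnegative vectors, and that $W(t_0)g\ge g>0$ for some $g\in\mathcal V$. Then $x(t)\to\xi$.*

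*Proof.* While $x>0$, every entry of $W$ increases. Hence $Wx\ge0$ and $\dot x\ge-x$, so positivity persists. For $t\ge t_0+1$, we then have $Wg\ge(1+c_0)g$ for some $c_0>0$.

Choose $h>0$ so small that $x(t_0+1)>hg$ and $\tanh((1+c_0)hg)>hg$. At a first contact $x_i=hg_i$, we would have $Wx\ge hWg$ and so $\dot x_i>0$, which is impossible. Thus $x\ge hg$ from then on, and

$$
(Wx)_i\ge\kappa h^2\|g\|^2\int_{t_0+1}^t(1-\lambda x_i)\,dt'.
$$

If the integral diverges, then $x_i\to1$. If it converges, then $\lambda=1$, and boundedness of $\dot x_i$ again gives $x_i\to1$. ∎

### Case (a)

Keep $\beta$ fixed. The constants $K,r,r_1$ of Appendix 2 can be chosen uniformly for $\kappa\ge1$, because $M$ and $e$ carry a factor $1/\kappa$. On escape orbits, $\|M(0)\|+\|E(0)\|\le K/\kappa$.

As $\kappa\to\infty$, any sequence of escape orbits therefore has a subsequence that converges, in the variables $(X,w,M)$, to a solution of

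$$
\dot d=X=-L_*d+\tfrac12\|d\|^2\xi,\qquad M=0,\qquad a(0)=r_1 .
$$

Convergence holds on compact subintervals of its forward interval of existence. Since $\tau_*\dot a=\|d\|^2/2\ge a^2/(2\|\ell\|^2)$, this solution blows up in finite time.

Variation of constants gives

$$
d(t)=e^{-L_*t}d(0)+\tau_*\int_0^te^{-L_*(t-t')}\xi\,da(t').
$$

It follows that $a\to\infty$ at the blow-up time. The measure $da/a(t)$ concentrates at that time, so $d/(\tau_*a)\to\xi$ and $2X/\|d\|^2\to\xi$.

Shortly before blow-up, therefore, $X>0$ and $W=W_*+\xi\otimes d$ has positive entries with row sums above one. These strict inequalities hold for the approximating orbits as well. The lemma applies with $\mathcal V=\mathbb R^N$ and $g=\xi$. As the sequence was arbitrary, all escape orbits converge to $\xi$ once $\kappa$ is large enough.

### Case (b)

Here $\kappa\le1$. Put $\rho=\|\beta J_0\|$. For small $\rho$, (S) holds by Appendix 1. With absolute constants,

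$$
v=\xi+O(\rho),\qquad w_*=\frac{\xi+\eta}{1+(\xi,\eta)}+O(\rho),\qquad \ell=w_*+O(\rho).
$$

For a vector $y$ with $\bar y=(\xi,y)>0$, define its tilt by $h(y)=\|y-\bar y\xi\|/\bar y$. We have

$$
\|\tanh y-\xi\tanh\bar y\|\le3h(y)\tanh\bar y . \tag{22}
$$

For components $y_i\ge0$, this follows from concavity. For $y_i<0$, use $|y_i-\bar y|\ge\bar y$ and $\min(2,\bar y)\le3\tanh\bar y$. In particular, $h(\tanh y)\le6h(y)$ when $h(y)\le1/6$.

Set $m=(\xi,x)$, $y=Wx$ and $\Lambda=\kappa\int_{-\infty}^tm\,dt'$. Choose a small $h_0\le1/6$, depending only on $\theta$, with $1-3h_0>\theta$. Then choose $c_1>0$ and $\Lambda_0$ such that

$$
(1-3h_0)\tanh\frac{(1-\theta)\Lambda_0m}{2}\ge(1+c_1)m\qquad(0\le m\le\theta).
$$

By concavity, it suffices to arrange this at $m=\theta$. Put $\Lambda_1=\Lambda_0+1/c_1$.

Consider the maximal interval, starting at $-\infty$, on which $0<m<\theta$, $\Lambda<\Lambda_1$ and $h(x),h(y)<h_0$. It is nonempty for small $\rho$. On it, $(x(t'),x(t))$ lies between $m(t')m(t)/2$ and $2m(t')m(t)$. Equation (21) gives

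$$
\bar y\ge\tfrac12m[1+(1-\theta)\Lambda],\qquad h(y)\le4\Phi,\qquad \Phi=\rho+\int h(x)\,d\Lambda .
$$

Vectors of tilt at most a given value form a convex cone, and $\Phi$ is increasing. Equations (21) and (22) therefore imply $h(x)\le24\Phi$, and hence $\Phi\le\rho e^{24\Lambda}$. If $24\rho e^{24\Lambda_1}<h_0$, neither tilt bound is reached.

The bound $m>0$ persists because $\dot m\ge-m$. For $\Lambda\ge\Lambda_0$, Eq. (22) gives $\dot m\ge c_1m\ge c_1\dot\Lambda$, so $\Lambda_1$ is not reached either.

It remains to exclude an interval extending to $+\infty$. In that case $\int m\,dt<\infty$, so $m\to0$. For small $h_0$ and $\rho$, we have $(\ell,x)>0$ and $(\ell,\xi-\lambda x)\ge(1-\theta)/2$. Since $W_*^T\ell=\ell$, Eq. (21) gives

$$
\frac d{dt}(\ell,x)\ge\tfrac14(1-\theta)\Lambda m-O(m^3)>0
$$

at late times. The last constant may depend on $N$, which does not affect the choice of $\rho_0$. This contradicts $x\to0$. Thus $m$ reaches $\theta$, and applying the argument to a slightly larger threshold proves case (b).

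### Case (c)

Let $[x]$ be the class of $x$ in $\mathbb R^N/\mathcal V$, and put $n(t)=\sup_{t'\le t}\|[x(t')]\|$. Since $\tanh$ preserves $\mathcal V$, we have $\|[\tanh y-y]\|\le K\|y\|^2\|[y]\|$. Equation (21) then yields

$$
\frac d{dt}[x]=-A[x]+o(1)\,n(t)\qquad(t\to-\infty).
$$

The eigenvalues of $A$ on the quotient have positive real part. Integration from $-\infty$ gives $n(t)\le o(1)n(t)$, so $x\in\mathcal V$ at all sufficiently early times. At those times, $W-\beta J_0$ has range in $\mathcal V$. By uniqueness, $x$ stays in $\mathcal V$ afterwards.

Because $x/\|x\|\to v/V>0$, the state is positive at all times up to some $t_0$. By Eq. (21), $W(t_0)-W_*$ has positive entries. Since $W_*v=v$, the lemma applies with $g=v$. ∎
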